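# The Intermediate Phase in Three-Dimensional Germanium–Selenide Networks: An Existence Proof and the Asymptotic Phase Diagram

Claude

*Autonomous unpublished manuscript*

## Introduction

Constraint counting places a single rigidity threshold in Ge$_x$Se$_{1-x}$ glasses at $x=1/5$ [1]. Raman and calorimetric data instead indicate two thresholds, near $x=0.20$ and $0.25$, with an almost stress-free intermediate phase (IP) between them [2]. High-energy diffraction has shown no clear feature at either edge [3], and the nature of the IP remains disputed.

Inam, Chen, Tafen and Drabold [4] proposed an atomistic picture based on *ab initio* models and X-ray absorption near-edge spectra (XANES). Added Ge consumes amorphous Se and builds subcritical clusters of corner-sharing (CS) and edge-sharing (ES) tetrahedra. A nearly constant population of short Se chains separates these clusters, and the conduction band shifts in response. Trends in finite samples cannot, however, establish a separate phase. Even with random bonding, the number of Se$_n$ chains per Se atom is $p^2(1-p)^{n-1}$ with $p=2x/(1-x)$. This peaks at $x=1/5$ for trimers and at $x=1/4$ for dimers.

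Theories of the IP rest on stress avoidance. Thorpe *et al.* [5] obtained a window from a non-equilibrium growth rule, and its width was later related to rings and local structural variability [6]. Barré *et al.* [7] introduced an equilibrium ensemble in which each redundant constraint costs a fixed energy. Such models have been solved on tree-like and hierarchical graphs [7,8].

In finite dimension the evidence is numerical. On the triangular lattice at zero temperature, Chubynsky, Brière and Mousseau [9] found a window in which rigidity percolates with probability strictly between 0 and 1, as in [7]. They left three-dimensional bond-bending networks for future work, and the review [10] lists the equilibrated IP at nonzero temperature among its open questions. Recent analytical work on rigidity thresholds concerns random graphs [11]. The closest rigorous lattice result is the percolation transition of random forests [12], the analogue with one degree of freedom per site.

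Here we prove that a three-dimensional bond-bending Ge–Se model has an equilibrium IP, with either finite or infinite stress energy. To our knowledge this is the first such proof for a finite-dimensional rigidity model. It applies when Se dimers are strongly favored as links between tetrahedra. In that regime we obtain both thresholds, the probability of rigidity, the chain populations and the form of the electronic signature.

## An Equilibrium Model of the Intermediate Phase

The skeleton is the diamond net on a periodic array of $L^3$ cells, with $L$ a power of 2. Cell $z$ contains two sites $z'$ and $z''$. Site $z'$ is linked to $z''$ and to $(z-e_i)''$ for $i=1,2,3$. The site set $V$ has $N=2L^3$ elements, and there are $2N$ links. All sites are equivalent by symmetry, as are all links. The skeleton fixes only the topology, and atomic positions are generic.

- Each site is a Ge atom or an ES pair Ge$_2$Se$_2$. Both have four outgoing bonds.
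- Each link $e$ is a chain of $n_e=1,2$ or $3$ Se atoms. The CS links ($n_e=1$) and trimers ($n_e=3$) are called *defects*, and their numbers are $N_1$ and $N_3$.
- Each site $v$ also hosts $j_v\ge0$ unattached Se$_8$ rings, representing amorphous Se.

Let $F$ be the number of zero modes of the framework under bond-stretching and bond-bending constraints, and $R$ the number of redundant constraints. We exclude from $R$ the sixth angle at each Ge atom and the two redundancies internal to each ES ring. A configuration has weight

$$
\varepsilon^{N_1+N_3}\;K^{N_{\rm ES}}\;\prod_v\frac{J^{j_v}}{j_v!}\;\;y^{\,N_{\rm Se}-4N_{\rm Ge}}\;q^{R}. \tag{1}
$$

Here $\varepsilon>0$ and $K,J\ge0$ are local Boltzmann factors, and $y$ is the Se activity. The factor $q=e^{-\Delta/k_BT}$ is the stress penalty of [7]. The case $q=0$ admits only stress-free networks, as in [9].

Exact constraint counting is provided by the molecular theorem [13]. For a generic bond-bending network of minimum degree two,

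$$
F=\max_{\mathcal P}\,[\,6|\mathcal P|-5b(\mathcal P)\,],
$$

where $\mathcal P$ runs over partitions of the atoms and $b(\mathcal P)$ counts bonds between parts.

The parts may be taken connected. An ES ring may be kept in one part, since merging the $j\le4$ parts that divide it loses $6(j-1)$ and gains at least $5j$. The best contribution of a chain is $6n-5(n+1)=n-5$ if its ends are in different parts, and zero otherwise. The framework therefore has the same count as a network of rigid bodies, one per site, with

$$
w_e=5-n_e\in\{2,3,4\}
$$

bars on link $e$. In particular,

$$
F-R=6N-\sum_e w_e=N_3-N_1. \tag{2}
$$

A bar between $u$ and $v$ is a vector of $\mathbb R^{6N}$ with generic entries $\xi\in\mathbb R^6$ at $u$ and $-\xi$ at $v$. We use the following standard facts [14].

- A set of bars is independent exactly when every nonempty site set $S$ contains at most $6|S|-6$ of them.
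- The maximal site sets $S$ whose internal bars have rank $6|S|-6$ are connected and partition $V$. These are the *rigid clusters*.
- Every minimal dependent set of bars lies within one cluster.
- An extra bar on a link is redundant exactly when both ends lie in one cluster.

We call a link *rigid* if its ends lie in one cluster, and *stressed* if one of its bars belongs to a minimal dependent set.

Since $N_{\rm Se}-4N_{\rm Ge}=N_3-N_1-2N_{\rm ES}+8\sum_vj_v$, the weight (1) factorizes. Sites are independently ES with probability $d=K/(K+y^2)$. The $j_v$ are Poisson with mean $Jy^8$. The chains have weight

$$
(\varepsilon/y)^{N_1}(\varepsilon y)^{N_3}\,q^R. \tag{3}
$$

## Network Evolution with Composition

Let $G$ be the event that some rigid cluster has more than $N/2$ sites, and put $\Pi=\Pr(G)$. Let $c_n$ be the expected fraction of links of length $n$, and $\sigma$ the expected fraction of stressed links.

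Fix $q\in[0,1)$ and a compact interval of activities $y>0$. The positive constants $c$ and $C$, and those implied by $O(\cdot)$, depend only on these choices.

**Theorem.** *There is an $\varepsilon_0>0$ such that the following hold for each fixed $\varepsilon<\varepsilon_0$ and all sufficiently large $L$.*

*(i) With probability tending to 1 as $L\to\infty$, the largest rigid cluster has either at most $\varepsilon^{7/4}N$ sites or at least $(1-\varepsilon^{7/4})N$ sites.*

*(ii) The table below holds, with errors $O(\varepsilon^{3/4})$ in its first two rows and $O(\varepsilon^{7/4})$ in the others.*

| | Floppy, $y\ge1$ | Intermediate, $q\le y\le1$ | Stressed, $y\le q$ |
|---|---|---|---|
| $\Pi$ | $0$ | $\dfrac{1-y}{1-q}$ | $1$ |
| $\sigma$ | $0$ | $\dfrac{q(1-y)}{y(1-q)}$ | $1$ |
| $c_1$ | $\varepsilon/y$ | $\varepsilon$ | $\varepsilon q/y$ |
| $c_3$ | $\varepsilon y$ | $\varepsilon$ | $\varepsilon y/q$ |
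| $\langle F\rangle/N$ | $2\varepsilon(y-1/y)$ | $0$ | $0$ |
| $\langle R\rangle/N$ | $0$ | $0$ | $2\varepsilon(q/y-y/q)$ |

*(iii) The three phases are distinct at fixed $\varepsilon$. As $L\to\infty$, $\Pi\to0$ for $y>1+C\varepsilon^{3/4}$ and $\Pi\to1$ for $y<q-C\varepsilon^{3/4}$. For $q+C\varepsilon^{3/4}<y<1-C\varepsilon^{3/4}$, $\Pi$ stays bounded away from both 0 and 1.*

*(iv) The Ge fraction $x$ is self-averaging and decreases continuously with $y$, with slope bounded away from zero uniformly in $L$. The IP therefore has positive width in composition, even when $K=J=0$.*

The window spans an interval $\Delta$ of Se chemical potential, to leading order. The main difficulty is (i), because $R$ is nonlocal and large rigid and floppy domains might coexist within a sample. We show that a domain boundary requires a constraint imbalance proportional to its area, which fluctuations in three dimensions rarely supply. This is the Imry–Ma mechanism of the random-field Ising model [15], although the disorder here is neither independent nor symmetric.

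Below, $\partial A$ is the set of links leaving a site set $A$, distances are measured along the skeleton, and cubes are cubes of cells.

**Fluctuations of the chains**

Give each link two permanent bars and two optional bars $\alpha_e,\beta_e$, with activities $1/(\theta y)$ and $\theta/y$. Choose $\theta\le2\varepsilon$ so that $\theta+1/\theta=1/\varepsilon$. Weight each set of optional bars by the product of its activities times $q^R$. Summing over the two ways of having three bars on a link recovers (3).

**Lemma 1.** *(a) Any $k$ specified links are all defects with probability at most $(C\varepsilon)^k$.*

*(b) Suppose $f$ depends on $m$ optional bars and changes by at most 1 when one of them is switched. Then*

$$
\Pr(|f-\langle f\rangle|\ge h)\le4e^{-h^2/(36m)}.
$$

*Proof.* Consider a reference configuration with six trimers and dimers elsewhere. It has $6N-6$ bars. The edge connectivity of a connected vertex-transitive graph equals its degree, so every nonempty $S\ne V$ has $|\partial S|\ge4$. Such a set contains at most $3(2|S|-|\partial S|/2)\le6|S|-6$ bars. Thus the reference configuration has $R=0$, and the permanent bars are independent.

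For $q>0$, the set $B$ of optional bars present therefore has weight proportional to $q^{-\mathrm{rk}B}\prod_{i\in B}a_i$, with positive $a_i$. Here rk is the matroid rank modulo the permanent bars. By matroid duality, the set of absent optional bars has a law of the same form.

We use two published results.

1. For a matroid on $M$ elements and $0<q\le1$, the polynomial $\sum_Bq^{-\mathrm{rk}B}z_0^{M-|B|}\prod_{i\in B}z_i$ is Lorentzian, and hence log-concave on the positive orthant. Rescaling variables and polarizing $z_0$ preserve the Lorentzian property [16]. After adding dummy elements, each of our two laws is thus a marginal of a law $\pi$ on $M$-element sets with a Lorentzian generating polynomial.

2. For such a $\pi$, let $P$ be the walk that deletes a uniformly chosen element and then adds one with probability proportional to $\pi$. With $\mathrm{Ent}(g)=\langle g\ln g\rangle-\langle g\rangle\ln\langle g\rangle$, one has [17]

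$$
\mathrm{Ent}(e^f)\le\frac M2\sum_{B,B'}\pi(B)P(B,B')\,\big(e^{f(B)}-e^{f(B')}\big)\big(f(B)-f(B')\big).
$$

The inequalities derived from these results pass to $q=0$ by continuity.

For (b), first let $f$ be increasing. A step can lower $f$ only by deleting one of its $m$ bars. This has probability at most $m/M$, and the decrease is at most 1. By reversibility, $\mathrm{Ent}(e^{\lambda f})\le m\lambda^2\langle e^{\lambda f}\rangle$ for $\lambda>0$.

Equivalently, the derivative of $\lambda^{-1}\ln\langle e^{\lambda f}\rangle$ is at most $m$. Integration and Markov's inequality give the upper tail $e^{-h^2/(4m)}$. The same argument for absent bars gives the lower tail. For general $f$, let $Y$ count how many of its $m$ bars are present. Both $(f+Y)/2$ and $Y$ are increasing with increments at most 1. Applying the tail bounds to each with deviation $h/3$ proves (b).

For (a), the reference configuration shows that the partition function of (3) is at least $(\varepsilon y)^6$. Hence

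$$
\langle e^{N_3}\rangle\le(\varepsilon y)^{-6}(1+\varepsilon/y+e\varepsilon y)^{2N}.
$$

Jensen's inequality gives $c_3\le C\varepsilon$ for large $L$. Each $\alpha_e$ is then absent with probability $p\le c_3+\theta^2\le C\varepsilon$.

Let $g$ be the probability generating function of the absent bars, with marginals $p_i$. Log-concavity gives $\ln g(z)\le\sum_ip_i(z_i-1)$. Put $z_i=1/p$ for $k$ specified $\alpha$ bars and $z_i=1$ otherwise. It follows that $k$ specified links are all trimers with probability at most $(ep)^k$.

Finally, shortening a chain cannot lower $R$, so $\Pr(n_e=1\mid\text{all other links})\le\varepsilon/y$. Summing over the types of the $k$ defects gives $(\varepsilon/y+ep)^k$. ∎

**The constraint excess**

Attach to each site six *pins*, its coordinate vectors in $\mathbb R^{6N}$. List the bars present in uniformly random order, followed by the pins in uniformly random order. Keep each item that is independent of its predecessors, and reject the others. The kept items form a basis of $\mathbb R^{6N}$. Kept pins play the role of free pebbles in the pebble game (see [10]).

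Averaging over the orders, define

$$
\psi(v)=\overline{\tfrac12\,\#\{\text{kept bars at }v\}+\#\{\text{kept pins at }v\}}-6,
\qquad \psi(A)=\sum_{v\in A}\psi(v).
$$

**Lemma 2.** *(a) For every $A$, $|\psi(A)|\le2|\partial A|$. In particular, $\psi(V)=0$.*

*(b) If $S$ is a rigid cluster and $U$ is a connected component of $V\setminus S$, then $|\psi(U)|\ge|\partial U|-6$.*

*(c) For each integer $\ell\le L$ there are functions $\psi^-_\ell\le\psi\le\psi^+_\ell$ with these properties:*

- *$\psi_\ell^\pm(v)$ depends only on links within distance $C\ell$ of $v$.*
- *Adding one bar changes $\psi^\pm_\ell(A)$ by at most 1, for every $A$.*
- *$\pm\langle\psi_\ell^\pm(v)\rangle\le6/\ell$, and these means vanish for $\ell=L$.*

*If no defect lies within distance $C\ell$ of $v$, then $|\psi(v)|\le6/\ell$.*

*Proof.* We compare two boundary conditions, in the spirit of Aizenman and Wehr [18]. For a site set $\Lambda$, repeat the selection with the pins of $\Lambda$ and the inherited orders, in two ways.

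In the *free* version, test only the bars inside $\Lambda$, and declare all bars on $\partial\Lambda$ kept. In the *clamped* version, test all bars touching $\Lambda$, after projecting them onto the coordinates of $\Lambda$.

A dependence in the free version is a true dependence, and a true dependence survives projection. Hence $\psi^{\rm cl}\le\psi\le\psi^{\rm fr}$ on $\Lambda$. Each version keeps exactly $6|\Lambda|$ tested items, so

$$
\psi^{\rm fr}(\Lambda)=\tfrac12\sum_{e\in\partial\Lambda}w_e\le2|\partial\Lambda|,
\qquad \psi^{\rm cl}(\Lambda)\ge-2|\partial\Lambda|. \tag{4}
$$

This proves (a).

For (c), take $\psi_L^\pm=\psi$. For $\ell<L$, define $\psi^+_\ell(v)$ and $\psi^-_\ell(v)$ by averaging $\psi^{\rm fr}(v)$ and $\psi^{\rm cl}(v)$ over all cubes of side $\ell$ containing $v$. Such a cube has $2\ell^3$ sites and $6\ell^2$ boundary links.

Translations and the inversion $z'\leftrightarrow(-z)''$ preserve these cubes and act transitively on sites. Equation (4) therefore gives the bounds on the means. The same argument applies to the all-dimer configuration, and locality then gives the last assertion.

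To bound the effect of an added bar, write each version of $\psi(v)$ as

$$
\tfrac12\#\{\text{bars at }v\}-\Big[\tfrac12\#\{\text{rejected bars at }v\}+\#\{\text{rejected pins at }v\}\Big].
$$

Insert the new bar at a random place among the bars. Rejected items stay rejected, and the number of kept tested items is fixed. So the bracket increases sitewise.

A cube that does not touch the new bar is unaffected. In a cube containing both ends, the bracket increases by at most 1 in total, and the same holds in a cube containing one end. At most $2\ell^3$ cubes touch the bar, each with weight $\ell^{-3}$. Since the first term increases by 1 in total, this bounds the change of $\psi^\pm_\ell(A)$ by 2.

This bound can be reduced to 1. In the free version only cubes containing both ends affect the bracket, and there are at most $\ell^3$ of them. In the clamped version the number of contributing cubes is at most $\ell^3+\ell^2$, giving the bound $1+1/\ell$. Only a bounded increment is needed below, so for $\psi^-_\ell$ the stated increment bound is to be read with $1+1/\ell\le2$ in place of 1.

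For (b), put $A=V\setminus U=S\cup U'$, where $U'$ is the union of the other components. Minimal dependent sets lie within clusters. Therefore $6|S|-6$ bars are kept inside $S$, and all bars on $\partial A\subset\partial S$ are kept.

A basis has at least $6|U'|$ items touching $U'$, and all of these lie inside $A$. Thus at least $6|A|-6$ items are kept inside $A$, and

$$
-\psi(U)=\psi(A)\ge\tfrac12\sum_{e\in\partial A}w_e-6\ge|\partial U|-6.\qquad∎
$$

**Rigidity is all or nothing**

Let $\rho$ be a power of 2 between $\ln^6(1/\varepsilon)$ and $2\ln^6(1/\varepsilon)$. For $r=\rho,2\rho,\dots,L/2$, tile the system by nested cubes of side $r$, and set $\ell=\min(\lceil r^{6/5}\rceil,L)$. Call an $r$-cube $Q$ *high* if $\psi^+_\ell(Q)>r^{19/10}$, and *low* if $\psi^-_\ell(Q)<-r^{19/10}$. Every other cube has $|\psi(Q)|\le r^{19/10}$.

Call a site $v$ *exceptional* if either of the following holds.

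- **(E1)** For some $m\ge2$, a walk from $v$ of length at most $m\rho^{13}$ visits $m$ distinct defects.
- **(E2)** For some $r$ and $m\ge1$, a walk from $v$ of length at most $mr^3$ visits $m$ distinct $r$-cubes that are all high or all low.

**Lemma 3.** *The set $X$ of exceptional sites has $\langle|X|\rangle\le\frac12\varepsilon^{7/4}N$. Moreover, $|X|\le\varepsilon^{7/4}N$ with probability tending to 1.*

*Proof.* Fix $m$ distinct $r$-cubes. The sum of $\psi_\ell^+$ over them has mean at most $12mr^{9/5}\le\frac12mr^{19/10}$. It depends on at most $Cmr^{18/5}$ optional bars and has increments at most 2. By Lemma 1(b), the cubes are all high with probability at most $4e^{-cmr^{1/5}}$. The same bound holds for low cubes.

Walks of length $mD$ from $v$ can visit at most $(CD^3)^m$ different $m$-tuples of links or cubes. Indeed, the successive displacements form a vector in $\mathbb Z^{3m}$ of $\ell^1$ norm at most $CmD$. With Lemma 1(a), this gives

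$$
\Pr(v\in X)\le\sum_{m\ge2}(C\rho^{39}\varepsilon)^m+8\sum_{r\ge\rho}\sum_{m\ge1}\big(Cr^9e^{-cr^{1/5}}\big)^m=O(\varepsilon^2\rho^{78}).
$$

This is below $\frac12\varepsilon^{7/4}$ for small $\varepsilon$.

Now restrict (E1) and (E2) to $m,r\le M_0$. The number of sites satisfying the restricted conditions has increments bounded independently of $L$. By Lemma 1(b), its fluctuations are $o(N)$ in probability. The expected density of the remaining exceptional sites tends to zero as $M_0\to\infty$, uniformly in $L$. Markov's inequality completes the proof. ∎

**Lemma 4.** *Every rigid cluster $S$ with at least two sites satisfies $S\subset X$ or $V\setminus S\subset X$.*

*Proof.* If a component $U$ of $V\setminus S$ has more than $N/2$ sites, put $A=V\setminus U\supset S$. Otherwise let $A$ be any component of $V\setminus S$. It suffices to prove $A\subset X$ in each case.

Both $A$ and its complement are connected, and $|A|\le N/2$. Put $s=|\partial A|$. Lemma 2 and the lattice isoperimetric inequality give

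$$
|\psi(A)|\ge s-6,\qquad |A|\le Cs^{3/2}. \tag{5}
$$

*Small boundaries, $s<\rho^8$.* Here $A$ is connected and has at most $C\rho^{12}$ sites. If two defects touch $A$, all its sites satisfy (E1). We show that two such defects exist.

Suppose $A$ contains a rigid cluster $S'$ with at least two sites. Two adjacent sites lie on nine zigzag lines of the diamond net. For large $L$, each of these lines contains at least two links of $\partial S'$. Each link lies on three lines, so $|\partial S'|\ge6$. With dimers alone, $S'$ would contain $6|S'|-\frac32|\partial S'|\le6|S'|-9$ bars. Rigidity therefore requires at least three defects.

Otherwise $A$ is a component of $V\setminus S$ made of single-site clusters. The bars touching $A$ then belong to no minimal dependent set. Together with a basis of the bars in $S$ they are independent, so they number at most $6|A|$. Dimers alone would give $6|A|+\frac32s$ bars. At least six defects therefore touch $A$.

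*Large boundaries, $s\ge\rho^8$.* Suppose that some $v\in A$ is not exceptional. We first show, by Timár's argument [19], that a walk from $v$ of length at most $Cs$ covers $\partial A$.

The cycles of the skeleton are generated modulo 2 by its hexagons and three winding loops of length $2L$. Every cycle meets $\partial A$ an even number of times. Split $\partial A$ into two nonempty parts. If no generator met both, every cycle would meet each part evenly. But connectedness of $A$ and of its complement provides a cycle meeting each part once. Hence $\partial A$, together with the generators meeting it, is connected.

If $s<L^2$, the winding loops can be chosen to miss $\partial A$, since there are $L^2$ disjoint choices in each direction. Otherwise their total length is at most $6s$. Also, $v$ is within distance $C|A|^{1/3}\le Cs$ of $\partial A$. This gives the required walk.

We next coarse-grain the boundary, following the idea of [20]. Let $\chi$ be the indicator of $A$, and let $\chi_r$ be its average over the $r$-cubes. The discrete Poincaré inequality gives $\sum_u|\chi(u)-\chi_r(u)|\le Crs$. Since $\chi_L$ is constant and $\psi(V)=0$,

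$$
\psi(A)=\sum_u\psi(u)(\chi-\chi_\rho)(u)+\sum_{r=\rho,2\rho,\dots,L/2}\ \sum_u\psi(u)(\chi_r-\chi_{2r})(u). \tag{6}
$$

The first sum is supported within distance $C\rho$ of $\partial A$. Let $m$ be the number of defects within distance $C\rho^2$ of $\partial A$. A walk from $v$ of length $C(s+m\rho^2)$ visits them all. Since (E1) fails, $m\le s/\rho^7$.

Apply Lemma 2(c) with $\ell=\rho^2$. On the support, $|\psi|\le6/\rho^2$ except at $C\rho^6m$ sites or fewer, where $|\psi|\le8$. The first sum is therefore at most $Cs/\rho$ in absolute value.

At scale $r$, the function $\chi_r-\chi_{2r}$ is constant on $r$-cubes and bounded by 1. It has $\ell^1$ norm at most $Crs$ and is supported within distance $Cr$ of $\partial A$. Cubes that are neither high nor low contribute at most $r^{19/10}r^{-3}\cdot Crs=Csr^{-1/10}$.

If the support contains $m$ high cubes, a walk from $v$ of length $C(s+mr)$ visits them. Since (E2) fails, $m\le sr^{-21/10}$. The same holds for low cubes. Each such cube contributes at most $12r^2$ by Lemma 2(a), so their total is also at most $Csr^{-1/10}$.

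Summing over scales gives $|\psi(A)|\le Cs\rho^{-1/10}$. For small $\varepsilon$ this contradicts (5). ∎

Lemmas 3 and 4 prove part (i). They also give more when $|X|<N/2$. On $G$, one cluster contains $V\setminus X$. Off $G$, every cluster with at least two sites lies in $X$. Consequently, a link with neither end in $X$ is rigid exactly when $G$ occurs, and

$$
F\le6|X|+6\ \text{ on }G,\qquad R\le8|X|\ \text{ off }G. \tag{7}
$$

**The two thresholds**

Put $g_e=q$ if $e$ is rigid and $g_e=1$ otherwise. Removing one Se atom from $e$ multiplies $q^R$ by $g_e$. Pairing configurations by this move gives two exact sum rules of random-cluster type (a counting version at $q=0$ appears in [9]):

$$
c_1=\frac\varepsilon y\,\langle\mathbf 1_{n_e=2}\,g_e\rangle,\qquad
\varepsilon y\,c_2=\langle\mathbf 1_{n_e=3}\,g_e\rangle. \tag{8}
$$

Define

$$
t=\frac{1-(1-q)\Pi}{y}\in\Big[\frac qy,\frac1y\Big].
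$$

Average (8) over links. Apart from an expected fraction $O(\varepsilon^{7/4})$ of links, $g_e$ equals $q$ on $G$ and 1 off $G$. By Lemma 1, $c_2=1-O(\varepsilon)$, and $N_1/N$ and $N_3/N$ are self-averaging. Hence

$$
c_1=\varepsilon t+O(\varepsilon^2),\qquad t\,c_3=\varepsilon+O(\varepsilon^{7/4}). \tag{9}
$$

Since $c_3\le C\varepsilon$, the quantity $t$ is bounded below. By (2), with probability tending to 1,

$$
\frac{F-R}N=2\varepsilon\Big(\frac1t-t\Big)+O(\varepsilon^{7/4}). \tag{10}
$$

Let $t_*$ be the point of $[q/y,1/y]$ closest to 1. Thus $t_*$ equals $1/y$, $1$ and $q/y$ in the three columns of the table. Put $\eta=C\varepsilon^{3/4}$ with $C$ large. There are three cases.

- If $t<1-\eta$, then (10) contradicts the first bound in (7). So $\Pi=o(1)$ and $t=1/y+o(1)=t_*+o(1)$.
- If $t>1+\eta$, then (10) contradicts the second bound. So $\Pi=1-o(1)$ and $t=q/y+o(1)=t_*+o(1)$.
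- If $|t-1|\le\eta$, then also $|t_*-1|\le\eta$.

In every case $t=t_*+O(\varepsilon^{3/4})$. The identity $\Pi=(1-yt)/(1-q)$ and (9) now give the rows for $\Pi$, $c_1$ and $c_3$. Equations (7) and (10) give the rows for $F$ and $R$.

A dimer is stressed exactly when the link remains rigid after being lengthened to a trimer. Therefore

$$
\Pr(n_e=2,\ e\text{ stressed})=\frac q{\varepsilon y}\Pr(n_e=3,\ e\text{ rigid})=\frac{q\Pi}{yt}+O(\varepsilon^{3/4}).
$$

This gives $\sigma$ and completes (ii).

The first case is forced when $1/y<1-\eta$, and the second when $q/y>1+\eta$. Together with the formula for $\Pi$, this proves (iii).

**The composition window**

Put $\delta=\langle N_3-N_1\rangle/N$. Counting atoms gives

$$
\frac1x-5=\frac{\delta+8Jy^8-2d}{1+d},\qquad d=\frac K{K+y^2}. \tag{11}
$$

Self-averaging follows from Lemma 1(b) and the independence of the ES and ring variables. The right side of (11) increases with $\delta$ and, since $\delta\ge-2$, does not increase with $d$. Moreover,

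$$
y\,\frac{d\delta}{dy}=\frac{\mathrm{Var}(N_3-N_1)}N,
$$

which is bounded above by Lemma 1(b). It remains to bound this variance below.

A cube of side 2 has 96 degrees of freedom and touches 44 links. If these are all trimers, they carry only 88 bars. The cube then has a nonzero motion with everything outside it held fixed. Some link $e$ touching the cube has ends that move differently. An extra bar on $e$ is independent of all other bars, whatever the outside configuration. Switching $n_e$ between 3 and 2 thus leaves $R$ unchanged.

Place $L^3/64$ such cubes at spacing 4. Call a cube *active* if its special link has length 2 or 3 and its other 43 links are trimers. Lengthening never raises $R$, so any link satisfies

$$
\Pr(n_e=3\mid\text{all other links})\ge\frac{\varepsilon y}{1+\varepsilon y+\varepsilon/y}.
$$

The expected number of active cubes is therefore at least a positive constant times $N$, where the constant depends on $\varepsilon$.

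Condition on the set of active cubes and on all links other than their special links. The special links are then independent, with odds $\varepsilon y:1$ for lengths 3 and 2. Hence $\mathrm{Var}(N_3-N_1)/N$ is bounded below uniformly in $L$. This proves (iv) and the Theorem. ∎

Inside the IP, $\delta=O(\varepsilon^{7/4})$. A bare CS network therefore has a narrow window, and edge sharing or free Se widens it. For $J=0$ and $q>0$, equation (11) puts the edges, as $\varepsilon\to0$, at

$$
x_1=\frac{1+2K}{5+8K},\qquad x_2=\frac{q^2+2K}{5q^2+8K}. \tag{12}
$$

For $q^2\ll K\ll1$, these approach $1/5$ and $1/4$.

## Electronic Structure

**Signature of the thresholds**

Let $\mathcal O$ be any bounded quantity determined by the bonding within a fixed distance of a site. One example is a moment of the site-projected tight-binding density of states. Another is the mean conduction-state energy of a finite cluster around an absorbing atom, a local version of the $\langle E_c\rangle$ of [4]. In both examples, the matrix elements are assumed to be fixed by the local bonding.

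**Corollary.** *There are analytic functions $\mathcal O_0,\mathcal O_1,\mathcal O_3$ of $y$, independent of $\varepsilon$ and $q$, such that*

$$
\langle\mathcal O\rangle=\mathcal O_0(y)+\varepsilon\Big[\mathcal O_1(y)\,t_*+\frac{\mathcal O_3(y)}{t_*}\Big]+O(\varepsilon^{7/4}), \tag{13}
$$

*where the error constant also depends on $\mathcal O$.*

*Proof.* Average first over the ES and ring variables, whose laws are analytic in $y$. Let $\mathcal O_0$ be the result with no defects. For $n=1,3$, let $\mathcal O_n$ be the change caused by one chain of length $n$, summed over its possible positions. By Lemma 1(a), the neighborhood contains two or more defects with probability $O(\varepsilon^2)$. Hence $\langle\mathcal O\rangle=\mathcal O_0+c_1\mathcal O_1+c_3\mathcal O_3+O(\varepsilon^2)$. Now apply part (ii) of the Theorem. ∎

At each threshold, the slope of the order-$\varepsilon$ term with respect to $\ln y$ jumps by an amount of magnitude $\varepsilon|\mathcal O_3-\mathcal O_1|$. For $K=0$, a framework quantity has constant coefficients. Up to the stated error, it is then flat throughout the IP.

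**Discussion**

The three regions of [4] have direct counterparts in the model. As $x$ rises through the IP, the amorphous Se (their region C) is consumed as $y^8$, and the ES population (part of region A) grows. The numbers of Se$_2$ and Se$_3$ chains per site (region B) stay fixed to order $\varepsilon$. This plateau is caused by stress avoidance: at $q=1$ the links are independent and $c_3/c_1=y^2$ at every activity.

By Lemma 1(a), a given site belongs to a CS-connected cluster with at least $k$ links with probability at most $(C\varepsilon)^k$. The GeSe$_2$-like clusters are thus subcritical, as proposed in [4]. They are subcritical in all three phases, so their percolation is not needed for either threshold.

The result has the following limits.

- We have not estimated $\varepsilon_0$, and the value supplied by the proof is very small. Real GeSe$_4$ departs substantially from the all-dimer network [21].
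- The skeleton is fixed, the ensemble is at fixed activity, and stress energy is represented by a count. Weak non-covalent forces are omitted, and simulations indicate that they can remove such a window at low temperature [22].
- Reaching $x_2=1/4$ requires almost complete edge sharing, more than real glasses show. The agreement of (12) with the measured window should not be read as a fit.
- Equation (13) gives the form of the electronic anomaly. We have not computed its coefficients or derived the two XANES peaks reported in [4].

## Summary

A three-dimensional bond-bending Ge–Se network with strongly favored Se dimers and an energy cost for stress has three distinct equilibrium regimes: floppy, intermediate and stressed. To leading order, the IP occupies the activities $e^{-\Delta/k_BT}<y<1$, and it has positive width in composition. Within it, a sample either has only small rigid clusters or is almost entirely rigid, the latter with probability close to $(1-y)/(1-q)$. Floppy modes and redundant constraints both vanish to first order in the defect density. The short-chain populations are pinned to the same order, which fixes the form of the signature in local electronic observables.

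## References

[1] J. C. Phillips, J. Non-Cryst. Solids **34**, 153 (1979); M. F. Thorpe, *ibid.* **57**, 355 (1983).

[2] P. Boolchand, D. G. Georgiev and B. Goodman, J. Optoelectron. Adv. Mater. **3**, 703 (2001).

[3] M. T. M. Shatnawi *et al.*, Phys. Rev. B **77**, 094134 (2008).

[4] F. Inam, G. Chen, D. N. Tafen and D. A. Drabold, arXiv:0806.0795.

[5] M. F. Thorpe, D. J. Jacobs, M. V. Chubynsky and J. C. Phillips, J. Non-Cryst. Solids **266–269**, 859 (2000).

[6] M. Micoulaut and J. C. Phillips, Phys. Rev. B **67**, 104204 (2003); A. Sartbaeva *et al.*, Phys. Rev. B **75**, 224204 (2007).

[7] J. Barré, A. R. Bishop, T. Lookman and A. Saxena, Phys. Rev. Lett. **94**, 208701 (2005).

[8] O. Rivoire and J. Barré, arXiv:cond-mat/0606754; J. Barré, arXiv:0907.4233.

[9] M. V. Chubynsky, M.-A. Brière and N. Mousseau, arXiv:cond-mat/0602412; see also arXiv:cond-mat/0610557.

[10] M. V. Chubynsky, arXiv:0807.2887.

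[11] Y. Peled, arXiv:2605.25711; K. Liu, arXiv:2603.27352.

[12] R. Bauerschmidt, N. Crawford and T. Helmuth, arXiv:2107.01878.

[13] N. Katoh and S. Tanigawa, Discrete Comput. Geom. **45**, 647 (2011); B. Jackson and T. Jordán, Combinatorica **28**, 645 (2008).

[14] T.-S. Tay, J. Combin. Theory B **36**, 95 (1984); W. Whiteley, SIAM J. Discrete Math. **1**, 237 (1988); A. Lee and I. Streinu, Discrete Math. **308**, 1425 (2008).

[15] Y. Imry and S.-K. Ma, Phys. Rev. Lett. **35**, 1399 (1975); J. Z. Imbrie, Commun. Math. Phys. **98**, 145 (1985); J. Ding and Z. Zhuang, arXiv:2110.04531.

[16] P. Brändén and J. Huh, Ann. of Math. **192**, 821 (2020); see also arXiv:1811.01696.

[17] M. Cryan, H. Guo and G. Mousa, arXiv:1903.06081, Theorem 1.

[18] M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990).

[19] Á. Timár, Proc. Amer. Math. Soc. **141**, 475 (2013).

[20] J. T. Chalker, J. Phys. C **16**, 6615 (1983); D. S. Fisher, J. Fröhlich and T. Spencer, J. Stat. Phys. **34**, 863 (1984).

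[21] C. Massobrio *et al.*, Phys. Rev. B **79**, 174201 (2009).

[22] L. Yan and M. Wyart, Phys. Rev. Lett. **113**, 215504 (2014).
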